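\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hf}{\operatorname{Hf}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newenvironment{result}[1]{\par\medskip\noindent{\bf Result #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Differential Equations and Hirota Forms\\
of Hyperelliptic $\wp$ Functions\\ in All Genera and All Even Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which differential equations of hyperelliptic $\wp$ functions are
bilinear. For every genus $g\ge2$, we give closed formulae for all even order
$\wp$ functions, and for all Hirota derivatives of the sigma function, in terms
of the two-index $\wp$ functions. From them we determine all Hirota equations of
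the sigma function of any smooth hyperelliptic curve. Exactly
$\binom{g+n-1}{n}-\binom{g+1}{n}$ new equations appear at each even order $n$.
At order four, $\binom{g+1}{4}$ of the $\binom{g+3}{4}$ equations remain
non-bilinear after taking linear combinations. Nevertheless, an explicit set of
at most $3g^2-6g+5$ Hirota equations implies all $\binom{g+3}{4}$ equations, and
we find all of its solutions. Thus, contrary to what has been inferred from genus
four, the Hirota form does characterize these differential equations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Soliton equations have been solved by the bilinear method~\cite{Hirota} and by
finite-gap integration~\cite{DMN}. For the KdV hierarchy, the bilinear equations
common to all $\tau$ functions are described by an affine Lie
algebra~\cite{DJKM}. The sigma function of a given hyperelliptic curve satisfies
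further equations, which contain the coefficients of the curve. Baker listed
those of order four for genus two and three, and he already wrote them with
bilinear operators~\cite{Baker1903,Baker1907}.

In 2021, Hayashi, Shigemoto and Tsukioka obtained the 35 fourth order equations
of genus four~\cite{HST}. Eighteen of these contain quadratic expressions
$\Delta_i$ which do not fit the Hirota form. They concluded that the Hirota form
is insufficient to characterize such integrable equations.

Several results are known for general genus. Baker's paper contains a generating
formula for the fourth order equations, and Shigemoto recovered the genus four
list from it~\cite{Shigemoto}. Particular families of equations were given by
Buchstaber, Enolskii and Leykin~\cite{BEL}, by Ayano and Buchstaber~\cite{AB},
and recently by Bunkova~\cite{Bunkova}. Bertola, Dubrovin and Yang~\cite{BDY}
and Dubrovin~\cite{Dubrovin} expressed logarithmic derivatives of any order by
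traces of Lax matrices. Pfaffians describe the Abelian functions with double
poles, as shown by the addition theorem of \cite{BELadd} and by the spinor basis
of Laga and Thorne~\cite{LT}. Bases made of Hirota derivatives have been
constructed case by case, see England and Athorne~\cite{EA}. To our knowledge,
these works do not determine the Hirota equations of a given order in general
genus, nor whether they imply the non-bilinear equations.

In this paper, we answer both questions for every $g\ge2$ and every smooth curve.
We obtain i) closed differential equations of all even orders, whose fourth order
case is Baker's formula (Result A), ii) all Hirota equations, together with an
explicit basis of Hirota derivatives (Result B), and iii) the equivalence of the
full fourth order system with a small bilinear subsystem, and all solutions of
both (Result C).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
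\section{Formulation in General Genus and the Review of the Trace Formula}

The contents of this section are known. We include short derivations to fix the
normalization.

\subsection{Formulation in general genus}

Let $g\ge2$ and take the curve
\begin{equation}
y^2=f(x)=\sum_{k=0}^{2g+1}\lambda_kx^k,\qquad \lambda:=\lambda_{2g+1}\ne0,
\label{curve}
\end{equation}
where $f$ has no multiple root. Every smooth hyperelliptic curve has such a
model. For $g$ points $(x_i,y_i)$ on it, we put
$u_j=\sum_i\int_\infty^{(x_i,y_i)}x^{j-1}\dd x/y$ and
$\partial_j=\partial/\partial u_j$. We denote Klein's sigma function by
$\tau(u)$. It is a Riemann theta function of an affine function of $u$,
multiplied by the exponential of a quadratic polynomial. In the normalization of
\cite{HST},
\begin{equation}
\wp_{j_1\cdots j_n}=-4\,\partial_{j_1}\cdots\partial_{j_n}\log\tau ,\qquad(n\ge2).
\label{wp}
\end{equation}
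A $\wp$ function with an index outside $\{1,\dots,g\}$ is zero, and
$\lambda_k=0$ for $k>2g+1$. We use the generating polynomials
\begin{gather}
\nabla(x)=\sum_{j=1}^gx^{j-1}\partial_j,\qquad
P(e_1,\dots,e_n)=\sum_{j_1,\dots,j_n}\wp_{j_1\cdots j_n}\,e_1^{j_1-1}\cdots e_n^{j_n-1},\\
F(x,z)=\sum_{k=0}^gx^kz^k\big(2\lambda_{2k}+\lambda_{2k+1}(x+z)\big),\\
H(x,z)=F(x,z)-(x-z)^2P(x,z),\qquad \Omega(x,z)=(x-z)H(x,z).
\label{Hdef}
\end{gather}
Note that $H(x,x)=F(x,x)=2f(x)$. We abbreviate $e_{ij}=e_i-e_j$,
$H_{ij}=H(e_i,e_j)$ and $F_{ij}=F(e_i,e_j)$.

Let $U(x)=\prod_i(x-x_i)$, let $V(x)$ be the polynomial of degree $\le g-1$ with
$V(x_i)=y_i$, and let $W=(f-V^2)/U$. We quote three classical facts.
\begin{itemize}
\item[(F1)] The solution of Jacobi's inversion problem and Klein's
formula~\cite{BEL} read
\begin{equation}
\lambda U(x)=\lambda x^g-\sum_{j=1}^g\wp_{gj}x^{j-1},\qquad
P(x_r,x_s)=\frac{F(x_r,x_s)-2y_ry_s}{(x_r-x_s)^2},\quad(r\ne s).
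\label{Klein}
\end{equation}
\item[(F2)] The triple $(U,V,W)$ is holomorphic in $u$ where $\tau(u)\ne0$. Its
values there are all triples with $U$ monic of degree $g$, $\deg V\le g-1$ and
$V^2+UW=f$ \cite[Chap.~IIIa]{Mumford}.
\item[(F3)] Riemann's addition formula~\cite[Chap.~II]{Mumford} gives
\begin{equation}
\tau(u+v)\tau(u-v)=\sum_{\epsilon=1}^{2^g}\psi_\epsilon(u)\varphi_\epsilon(v),
\label{add}
\end{equation}
where each of the families $\psi_\epsilon$ and $\varphi_\epsilon$ is a basis of
second order theta functions multiplied by a common factor without zeros.
\end{itemize}

\subsection{The Lax equation}

We put
\[
L(x)=\begin{pmatrix}V(x)&U(x)\\ W(x)&-V(x)\end{pmatrix}.
\]
The polynomial $F(x,z)-\tr L(x)L(z)$ is symmetric and vanishes at $z=x$, so it is
divisible by $(x-z)^2$. The quotient has degree $\le g-1$ in each variable. By
Eq.(\ref{Klein}), it has the same coefficient of $z^{g-1}$ as $P(x,z)$ and the
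same values at $(x_r,x_s)$, $r\neq s$. For distinct $x_i$, it therefore agrees
with $P$ at $x=x_r$ for all $z$, and hence identically. Then we have
\begin{equation}
H(x,z)=\tr L(x)L(z)=2V(x)V(z)+U(x)W(z)+W(x)U(z).
\label{HLL}
\end{equation}

Lagrange interpolation gives
$\nabla(z)x_i=y_i\prod_{k\ne i}(z-x_k)/(x_i-x_k)$, from which
\begin{align}
\nabla(z)U(x)&=\frac{V(x)U(z)-U(x)V(z)}{x-z},\label{flowU}\\
\nabla(z)V(x)&=\frac{U(x)W(z)-W(x)U(z)}{2(x-z)}+\frac{\lambda}{2}U(x)U(z),\label{flowV}\\
\nabla(z)W(x)&=\frac{W(x)V(z)-V(x)W(z)}{x-z}-\lambda V(x)U(z).\label{flowW}
\end{align}
Indeed, both sides of Eqs.(\ref{flowU}) and (\ref{flowV}) have degree $\le g-1$
in $x$ and agree at $x=x_i$. For Eq.(\ref{flowV}) we use
$\nabla(z)(V^2+UW)=0$, and this relation then gives Eq.(\ref{flowW}). In matrix
form, these are Mumford's equations~\cite{Mumford}
\begin{equation}
\nabla(z)L(x)=\frac12\left[L(x),\ \frac{L(z)}{x-z}
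+\lambda U(z)\begin{pmatrix}0&0\\1&0\end{pmatrix}\right].
\label{Lax}
\end{equation}

\subsection{The trace formula}

For square matrices $X_1,\dots,X_n$ with $n\ge2$, we define a sum over cyclic
orders,
\begin{equation}
C_n(X_1,\dots,X_n)=\frac1n\sum_{s\in S_n}
\frac{\tr (X_{s_1}\cdots X_{s_n})}{e_{s_1s_2}e_{s_2s_3}\cdots e_{s_ns_1}} .
\end{equation}
If we insert $n+1$ between consecutive labels $a,b$ of a cyclic order, the
rational factor is multiplied by $1/e_{a,n+1}-1/e_{b,n+1}$. Collecting the
insertions just after and just before each label, we have
\begin{equation}
C_{n+1}(X_1,\dots,X_{n+1})=\sum_{i=1}^n\frac{1}{e_{i,n+1}}\,
C_n\big(X_1,\dots,[X_i,X_{n+1}],\dots,X_n\big).
\label{rec}
\end{equation}
Now take $X_i=L_i:=L(e_i)$. The last term of Eq.(\ref{Lax}) does not contribute
to the derivative of a trace, so that $\nabla(e_{n+1})C_n=\frac12C_{n+1}$. This
gives the formula of \cite{BDY,Dubrovin} in the form
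\begin{equation}
\nabla(e_3)\cdots\nabla(e_n)\left(-\frac{\tr L_1L_2}{e_{12}^2}\right)
=2^{2-n}\,C_n(L_1,\dots,L_n).
\label{trace}
\end{equation}
By Eq.(\ref{HLL}), the left-hand side is $P(e_1,\dots,e_n)$ for $n\ge3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential Equations of All Even Orders}

\subsection{Differential equations in terms of two-index functions}

Let $n=2m$. We eliminate the matrices from Eq.(\ref{trace}) by using
$\mathfrak{so}(4)\cong\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. The idea is
borrowed from conformal field theory, where four Majorana fermions realize two
commuting $\mathfrak{sl}(2)$ currents, but we need only linear algebra.

Let $\rho$ be a representation of a Lie algebra. By repeated use of
Eq.(\ref{rec}), $C_n(\rho(a_1),\dots,\rho(a_n))$ is a combination of traces
$\tr\rho(a)\rho(b)$, where $a,b$ are iterated brackets of the $a_i$. Neither these
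brackets nor the coefficients depend on $\rho$. Hence $C_n$ depends on $\rho$
only through its trace form, and it does so linearly.

We let $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ act on $2\times2$ matrices $Y$ by
$\rho(A,B)Y=AY-YB$. The trace form is
\[
\tr\rho(A_1,B_1)\rho(A_2,B_2)=2\tr A_1A_2+2\tr B_1B_2 .
\]
For $X_i=\rho(L_i,-L_i)$, it follows that
\begin{equation}
C_n(X_1,\dots,X_n)=2C_n(L_1,\dots,L_n)+2C_n(-L_1,\dots,-L_n)=4C_n(L_1,\dots,L_n).
\label{so4}
\end{equation}
On the other hand, $X_iY=L_iY+YL_i$. Thus $X_i$ sends the unit matrix to $2L_i$,
and it sends a traceless $Y$ to $\tr(L_iY)$ times the unit matrix. The product
$X_1\cdots X_n$ acts on scalar matrices by $2^mH_{12}H_{34}\cdots H_{n-1,n}$. Its
trace on traceless matrices equals the trace of $X_2\cdots X_nX_1$ on scalar
matrices. Hence
\begin{equation}
\tr(X_1\cdots X_n)=2^m\big(H_{12}H_{34}\cdots H_{n-1,n}+H_{23}H_{45}\cdots H_{n1}\big).
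\end{equation}
The two terms contribute equally to $C_n$. For a set $B$ of $2k$ labels, we define
\begin{equation}
\kappa(B)=-\frac1{2k}\sum_{s}
\frac{H_{s_1s_2}H_{s_3s_4}\cdots H_{s_{2k-1}s_{2k}}}
{e_{s_1s_2}e_{s_2s_3}\cdots e_{s_{2k}s_1}},
\end{equation}
where $s$ runs over all orderings of $B$. From Eq.(\ref{so4}), we have
\begin{equation}
2^{2-n}C_n(L_1,\dots,L_n)=-2^{1-m}\kappa(\{1,\dots,n\}).
\label{Ckappa}
\end{equation}

Next we pass to Hirota derivatives. For a polynomial $R$, they are defined by
$R(D)\tau\cdot\tau=R(\partial_v)\tau(u+v)\tau(u-v)|_{v=0}$. We put
$D(x)=\sum_jx^{j-1}D_j$ and
\begin{equation}
Q(e_1,\dots,e_n)=2^{m}\,\frac{D(e_1)\cdots D(e_n)\,\tau\cdot\tau}{\tau^2}.
\end{equation}
The function $\log\big(\tau(u+v)\tau(u-v)/\tau(u)^2\big)$ is even in $v$, and its
derivatives of positive even order at $v=0$ are $-\frac12\wp_{j_1j_2\cdots}$.
Exponentiating, we have
\begin{equation}
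Q(e_1,\dots,e_n)=\sum_\pi\prod_{B\in\pi}\Big(-2^{|B|/2-1}P(e_B)\Big),
\label{cumul}
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks of even size.
By Eqs.(\ref{trace}) and (\ref{Ckappa}), the factor of a block with $|B|\ge4$ is
$\kappa(B)$. The factor of $B=\{i,j\}$ is $\kappa(B)-F_{ij}/e_{ij}^2$.

For a set $S$ of even size, the sum over its partitions into even blocks
factorizes,
\begin{equation}
\sum_{\pi}\prod_{B\in\pi}\kappa(B)
=\Pf_S\Big(\frac{H_{ij}}{e_{ij}}\Big)\Pf_S\Big(\frac1{e_{ij}}\Big),
\label{PfPf}
\end{equation}
where the diagonal entries are zero. To see this, we expand the right-hand side
over pairs of perfect matchings. Each pair decomposes $S$ into alternating cycles.
A cycle of length $2k$ can be read in $2k$ ways as $(s_1,\dots,s_{2k})$ with
$\{s_1,s_2\}$ in the first matching. The second matching is obtained by a cyclic
shift of even length, which gives the sign $-1$ for each cycle. This is the
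left-hand side.

We substitute Eq.(\ref{PfPf}) into Eq.(\ref{cumul}) and write $\Hf$ for the
hafnian, that is, the sum over perfect matchings without signs. Then we have the
following differential equations.

\begin{result}{A}
For every genus $g\ge2$ and every $n=2m\ge4$,
\begin{equation}
P(e_1,\dots,e_n)=\frac1{2^m\,m}\sum_{s\in S_n}
\frac{H_{s_1s_2}H_{s_3s_4}\cdots H_{s_{n-1}s_n}}
{e_{s_1s_2}e_{s_2s_3}\cdots e_{s_ns_1}} .
\label{A1}
\end{equation}
For every even $n$,
\begin{equation}
Q(e_1,\dots,e_n)=\sum_{\substack{S\subset\{1,\dots,n\}\\ |S|\ {\rm even}}}
\Hf_{S^c}\Big(-\frac{F_{ij}}{e_{ij}^2}\Big)
\Pf_S\Big(\frac1{e_{ij}}\Big)\Pf_S\Big(\frac{H_{ij}}{e_{ij}}\Big).
\label{A2}
\end{equation}
The right-hand sides contain only the $\wp_{jk}$ and the $\lambda_k$.
\end{result}

Here an empty Pfaffian or hafnian is $1$. The $\wp$ functions of odd order follow
from Eq.(\ref{A1}) by one differentiation.

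\subsection{Differential equations of order four}

For $n=4$, put $\Pi=\prod_{i<j}e_{ij}$. The coefficient of $H_{12}H_{34}$ in
Eq.(\ref{A1}) is
\[
\frac12\left(\frac1{e_{12}e_{23}e_{34}e_{41}}+\frac1{e_{12}e_{24}e_{43}e_{31}}\right)
=-\frac{e_{12}e_{34}}{2\Pi}.
\]
Thus we recover Baker's formula~\cite{Baker1903} in the form
\begin{equation}
E(e_1,\dots,e_4):=P(e_1,\dots,e_4)+\frac1{2\Pi}\Pf\big(\Omega(e_i,e_j)\big)=0 .
\label{Baker}
\end{equation}
The Pfaffian is alternating, so that $E$ is a symmetric polynomial of degree
$\le g-1$ in each variable. Its coefficients are $\binom{g+3}{4}$ equations, one
for each $\wp_{jklm}$.

We can write these coefficients explicitly. Put
$\Omega(x,z)=\sum_{a,b=0}^{g+2}\Omega_{ab}x^az^b$. For $a>b$, we have
\begin{equation}
\Omega_{ab}=2\lambda_{2b}\delta_{a,b+1}+\lambda_{2b+1}\delta_{a,b+2}
-\wp_{a-2,b+1}+3\wp_{a-1,b}-3\wp_{a,b-1}+\wp_{a+1,b-2}.
\label{Oab}
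\end{equation}
For any skew polynomial $M(x,z)=\sum M_{ab}x^az^b$, the minor summation formula
reads
\begin{equation}
\Pf\big(M(e_i,e_j)\big)=\sum_{a_1<\cdots<a_n}\Pf(M_{a_ka_l})\det\big(e_i^{a_k}\big).
\label{minor}
\end{equation}
The determinants divided by $\Pi$ are Schur polynomials, whose coefficients are
the Kostka numbers $K_{\nu\mu}$. Then we have
\begin{equation}
\wp_{j_1j_2j_3j_4}=-\frac12\sum_\nu K_{\nu\mu}
\big(\Omega_{a_1a_2}\Omega_{a_3a_4}-\Omega_{a_1a_3}\Omega_{a_2a_4}
+\Omega_{a_1a_4}\Omega_{a_2a_3}\big),
\end{equation}
where $\mu_k=j_k-1$, $a_k=\nu_k+4-k$ and $g-1\ge\nu_1\ge\cdots\ge\nu_4\ge0$.
For example, $\mu=0$ gives
\[
\wp_{1111}=-\lambda_0(2\lambda_4+3\wp_{22}-4\wp_{31})
+\tfrac12\lambda_1(\lambda_3+2\wp_{21})+\tfrac12\wp_{11}(2\lambda_2+3\wp_{11}).
\]
This is equation 35) of \cite{HST}, which was proved for all genera in \cite{AB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
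\section{Properties of the Differential Equations}

\subsection{All Hirota form differential equations}

By a Hirota equation we mean $R(D)\tau\cdot\tau=0$, where $R$ is an even
polynomial with constant coefficients. As in \cite{HST}, a constant term is
allowed. Odd polynomials give only trivial equations. For
$J=(j_1\le\cdots\le j_n)$ of even length $|J|=n$, we put
\[
Q_J=2^{n/2}\,\frac{D_{j_1}\cdots D_{j_n}\tau\cdot\tau}{\tau^2},\qquad Q_\emptyset=1 .
\]
The Hirota equations are the linear relations among the $Q_J$.

We introduce a skew matrix of size $g+1$ and its principal Pfaffians,
\begin{equation}
M_{ab}=\wp_{a+1,b}-\wp_{a,b+1},\qquad
\Delta_I=\Pf(M_{ab})_{a,b\in I},\qquad I\subset\{0,\dots,g\},\ |I|\ \text{even}.
\end{equation}
There are $2^g$ such $\Delta_I$. Pfaffians of this kind occur in
\cite{BELadd,LT}, and our task is to relate them to the order of the Hirota
derivatives. Since $M(x,z)=(z-x)P(x,z)$, we have
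$H_{ij}/e_{ij}=F_{ij}/e_{ij}+M(e_i,e_j)$. In Eq.(\ref{A2}), we expand the Pfaffian
of this sum into products of complementary Pfaffians and use Eq.(\ref{minor}).
This gives
\begin{equation}
Q(e_1,\dots,e_n)=\sum_{|I|\le n}c_I(e)\,\Delta_I ,
\label{QDelta}
\end{equation}
where $c_I$ is a polynomial in the $\lambda_k$, $e_i$ and $1/e_{ij}$ with integer
coefficients. For $I=\{a_1<\cdots<a_n\}$ of the largest size, only
$S=\{1,\dots,n\}$ contributes, and
\begin{equation}
c_I(e)=\Pf\Big(\frac1{e_{ij}}\Big)\det\big(e_i^{a_k}\big).
\label{top}
\end{equation}
This does not depend on the curve. It is the Moore--Read wave function~\cite{MR}
times a Schur polynomial. We examine its extreme monomial, as is usual for such
wave functions~\cite{BH}.

We expand $1/e_{ij}=-\sum_{k\ge0}e_i^ke_j^{-k-1}$ for $i<j$. We order monomials
lexicographically, comparing the exponent of $e_1$ first. The smallest term of the
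determinant is $e_1^{a_1}\cdots e_n^{a_n}$. In the Pfaffian, the smallest monomial
coming from a matching is $\prod e_j^{-1}$, where $j$ runs over the larger members
of the pairs. Among all matchings this is smallest only for
$\{1,2\}\{3,4\}\cdots$. Hence the smallest term of $c_I$ is
\[
(-1)^{m}\,e_1^{a_1}e_2^{a_2-1}e_3^{a_3}e_4^{a_4-1}\cdots e_{n-1}^{a_{n-1}}e_n^{a_n-1}.
\]
In $Q(e_1,\dots,e_n)$, this monomial has the coefficient $Q_{J(I)}$ with
\[
J(I)=(a_1+1,\,a_2,\,a_3+1,\,a_4,\dots,a_{n-1}+1,\,a_n).
\]
The map $I\mapsto J(I)$ is a bijection onto the sequences in $\{1,\dots,g\}$ with
\begin{equation}
j_1\le j_2,\quad j_2+2\le j_3\le j_4,\quad j_4+2\le j_5\le j_6,\quad\dots .
\label{adm}
\end{equation}
We call these sequences, and the empty one, {\it admissible}. There are
$\binom{g+1}{n}$ of length $n$.

Comparing coefficients in Eq.(\ref{QDelta}), we see that every $Q_J$ is a
combination of the $\Delta_I$ with $|I|\le|J|$ over the ring
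$\mathbb{Z}[\lambda_0,\dots,\lambda_{2g+1}]$. If we order the sets $I$ first by
size and then lexicographically, we have in particular
\begin{equation}
Q_{J(I)}=(-1)^{|I|/2}\Delta_I+(\text{a combination of earlier }\Delta_{I'}).
\label{tri}
\end{equation}
This triangular system can be inverted over the same ring. Therefore every $Q_J$
is a combination of admissible $Q_{J'}$ with $|J'|\le|J|$.

Finally, the $\varphi_\epsilon$ in Eq.(\ref{add}) are linearly independent, so the
Taylor coefficients in $v$ of that equation span the same space as the
$\psi_\epsilon$. Thus the $Q_J$ span a space of dimension $2^g$, namely the space
of Abelian functions with at most a double pole along $\tau=0$. There are exactly
$2^g$ admissible sequences, so the admissible $Q_J$ are linearly independent.
Then we have the following classification.

\begin{result}{B}
For every smooth curve {\rm(\ref{curve})}, the admissible $Q_J$ form a basis of
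the Abelian functions with at most a double pole along $\tau=0$. For each
non-admissible $J$ of even length there is a unique Hirota equation
\begin{equation}
Q_J=\sum_{J'\ {\rm admissible},\ |J'|\le|J|}\gamma_{JJ'}\,Q_{J'},\qquad
\gamma_{JJ'}\in\mathbb{Z}[\lambda_0,\dots,\lambda_{2g+1}],
\label{B1}
\end{equation}
and it is obtained from Eqs.{\rm(\ref{A2})} and {\rm(\ref{tri})}. Those with
$|J|\le n$ form a basis of all Hirota equations of order $\le n$. The number of
independent equations of even order $n$, modulo those of lower order, is
\begin{equation}
\binom{g+n-1}{n}-\binom{g+1}{n}.
\label{count}
\end{equation}
\end{result}

For $n=4$, Eq.(\ref{count}) equals $g(g+1)(2g+1)/6$, and we have the following
numbers.
\begin{center}
\begin{tabular}{l|ccccc}
genus & 2&3&4&5&6\\ \hline
fourth order equations & 5&15&35&70&126\\
independent Hirota equations & 5&14&30&55&91\\
independent quadratic terms $\Delta_I$ & 0&1&5&15&35
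\end{tabular}
\end{center}
For genus four, the five Pfaffians with $I=\{1,2,3,4\}$, $\{0,2,3,4\}$,
$\{0,1,3,4\}$, $\{0,1,2,4\}$ and $\{0,1,2,3\}$ are $-\Delta_2$, $\Delta_3$,
$\Delta_4$, $\Delta_5$ and $-\Delta_7$ in the notation of \cite{HST}. Besides the
17 equations which are bilinear as they stand there, we have exactly 13 further
independent bilinear combinations. The sum of their equations 17) and 24) is an
example.

\subsection{A bilinear subsystem}

We now turn to the converse problem. Let $T(u)$ be any holomorphic function without
zeros on a ball in $\mathbb{C}^g$. From here on, $\wp_{j_1\cdots j_n}$, $P$, $H$,
$\Omega$ and $E$ are defined by the same formulae with $T$ in place of $\tau$.
Instead of the full system $E=0$, we impose only
\begin{equation}
E(x,x,x,z)=0\qquad\text{for all }x,z.
\label{sub}
\end{equation}

For a skew polynomial $\Gamma(x,z)$, we define a differential operator in $x$,
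\[
\cL_\Gamma=\Gamma^{01}\partial_x^2-\Gamma^{02}\partial_x+\Gamma^{12},\qquad
\Gamma^{ab}(x)=\partial_x^a\partial_z^b\Gamma\big|_{z=x}.
\]
It is linear in $\Gamma$. If $\Gamma=(x-z)^3G(x,z)$, it is multiplication by
$6G(x,x)$. For an alternating polynomial $A(e_1,e_2,e_3)$, the quotient
$A/(e_{12}e_{13}e_{23})$ equals $-\frac12\partial_{e_2}\partial_{e_3}^2A$ at
$e_1=e_2=e_3$. Applying this to the Pfaffian in Eq.(\ref{Baker}), we have
\begin{equation}
-4(x-z)^3E(x,x,x,z)=4\nabla(x)^2\Omega+\cL_\Omega\Omega .
\label{wave}
\end{equation}
Put $\Omega_0=(x-z)F$ and $\cL_0=\cL_{\Omega_0}$, so that
$\cL_\Omega=\cL_0-6P(x,x)$. We use
\[
\frac{D(x)D(z)T\cdot T}{T^2}=-\frac12P(x,z),\quad
\frac{D(x)^3D(z)T\cdot T}{T^2}=-\frac12P(x,x,x,z)+\frac34P(x,x)P(x,z).
\]
Then Eq.(\ref{sub}) takes the Hirota form
\begin{equation}
\Big\{8(x-z)^3D(x)^3D(z)+12\,\Omega_0D(x)^2
+2\cL_0\big[(x-z)^3D(x)\big]D(z)+\cL_0\Omega_0\Big\}\,T\cdot T=0 .
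\label{Hir}
\end{equation}

Let us count these equations. The polynomial $h(x,z)=E(x,x,x,z)$ has $g(3g-2)$
coefficients. By the symmetry of $E$, it always satisfies
$(\partial_x-3\partial_z)h|_{z=x}=0$. This operation sends $x^az^b$ to
$(a-3b)x^{a+b-1}$, so it gives one non-trivial relation for each
$a+b=1,\dots,4g-5$. Hence Eq.(\ref{Hir}) contains at most $3g^2-6g+5$ independent
equations.

\subsection{Solutions of the bilinear subsystem}

We solve Eq.(\ref{Hir}) in five steps. The first two adapt the usual finite-gap
argument~\cite{DMN}. They use only the KdV type equations and produce a Lax matrix
for an unknown curve. The third step shows that the other bilinear equations fix
both the curve and the remaining $\wp_{jk}$.

A prime denotes $\partial_g$. We put $q=\wp_{gg}$,
$r(x)=\lambda x+\lambda_{2g}+2q$, and we now {\it define}
\begin{equation}
U(x)=x^g-\frac1\lambda\sum_j\wp_{gj}x^{j-1},\qquad V=-U',\qquad W=rU-2U''.
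\label{UVW}
\end{equation}
Note that $\nabla(z)q=-\lambda U'(z)$ and $\nabla(z)U(x)=-P'(x,z)/\lambda$.

\medskip\noindent{\bf Step 1: the KdV recursion.}
Write $\Omega=\sum_a\omega_a(z)x^a$, $p(z)=\sum_j\wp_{gj}z^{j-1}$ and
$p_1(z)=\sum_j\wp_{g-1,j}z^{j-1}$. From Eq.(\ref{Oab}),
\begin{equation}
\omega_{g+2}=\lambda U,\qquad
\omega_{g+1}=2\lambda_{2g}z^g+\lambda_{2g-1}z^{g-1}+3zp-p_1 ,
\label{om}
\end{equation}
and $\Omega_{g+2,g+1}=0$, $\Omega_{g+2,g}=\lambda$,
$\Omega_{g+1,g}=2\lambda_{2g}+3q$. The coefficient of $x^{3g-3}$ in
Eq.(\ref{sub}) is that of $(e_1e_2e_3)^{g-1}$ in $E$. To it the Pfaffian
contributes through its coefficient of $e_1^{g+2}e_2^{g+1}e_3^{g}$, which is
$-\lambda\omega_{g+1}+(2\lambda_{2g}+3q)\omega_{g+2}$. Then we have
\begin{equation}
\omega_{g+1}=(2\lambda_{2g}+3q)U-2U''.
\label{KdV}
\end{equation}
These are the equations for $\wp_{gggj}$ of \cite{BEL}. The coefficient of
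$z^{g-1}$ reads
\[
q''=\tfrac32q^2+\lambda\wp_{g,g-1}+\lambda_{2g}q+\tfrac12\lambda\lambda_{2g-1}.
\]
Applying $\nabla(z)$ to it gives $p_1'=-U'''+(3q+\lambda_{2g})U'$. We differentiate
Eq.(\ref{KdV}) and eliminate $p_1'$. Then we have
\begin{equation}
\cR_xU(x)=0,\qquad \cR_x=\partial_g^3-r(x)\partial_g-q'.
\label{Lenard}
\end{equation}
If $q'\equiv0$, then $U'''=rU'$. Comparing degrees in $x$ gives $U'\equiv0$, so that
$q$ is constant. In Steps 2 and 3 we assume that $q$ is not constant, and hence that
$q'\not\equiv0$.

\medskip\noindent{\bf Step 2: the Lax equation.}
Applying $\nabla(z)$ to Eq.(\ref{Lenard}), we have
\begin{equation}
\cR_x\big(\nabla(z)U(x)\big)=-\lambda\big(2U'(x)U'(z)+U(x)U''(z)\big).
\label{inh}
\end{equation}
Put $N=U(x)U'(z)-U'(x)U(z)$. By Eq.(\ref{Lenard}),
\begin{equation}
N''=U'(x)U''(z)-U''(x)U'(z)+r(z)U(x)U'(z)-r(x)U'(x)U(z).
\label{N2}
\end{equation}
One more differentiation shows that $\cR_xN$ is $(x-z)$ times the right-hand side of
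Eq.(\ref{inh}). Thus $\delta=\nabla(z)U(x)-N/(x-z)$ satisfies $\cR_x\delta=0$. It is
symmetric in $x$ and $z$, so also $\cR_z\delta=0$. The difference of these two
equations gives $\delta'=0$, and then $q'\delta=0$. Hence $\delta=0$, which is
Eq.(\ref{flowU}). From Eq.(\ref{UVW}) we now have
\[
\nabla(z)V(x)=-\frac{N'}{x-z},\qquad
\nabla(z)W(x)=-2\lambda U(x)U'(z)+\frac{r(x)N-2N''}{x-z}.
\]
With Eq.(\ref{N2}) and $U''=(rU-W)/2$, these become Eqs.(\ref{flowV}) and
(\ref{flowW}). So the matrix $L$ formed from Eq.(\ref{UVW}) satisfies
Eq.(\ref{Lax}).

\medskip\noindent{\bf Step 3: the curve.}
We put $\widehat\Omega=(x-z)\tr L(x)L(z)$ and $\Gamma=\Omega-\widehat\Omega$, and we
show that $\Gamma=0$.

The derivation of Eqs.(\ref{trace}) and (\ref{Ckappa}) applies to any traceless
solution of Eq.(\ref{Lax}), with $\tr L_iL_j$ in place of $H_{ij}$. For $n=4$ it
gives
\[
\nabla(e_3)\nabla(e_4)\frac{\widehat\Omega(e_1,e_2)}{e_{12}^3}
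=\frac1{2\Pi}\Pf\big(\widehat\Omega(e_i,e_j)\big).
\]
The right-hand side is a symmetric polynomial, and we evaluate it at $(x,z,x,x)$.
Together with Eq.(\ref{wave}), we have
\begin{equation}
4\nabla(x)^2\widehat\Omega+\cL_{\widehat\Omega}\widehat\Omega=0,\qquad
4\nabla(x)^2\Omega+\cL_\Omega\Omega=0 .
\label{two}
\end{equation}

Since $W=\lambda x^{g+1}+(\lambda_{2g}+q)x^g+\cdots$, the coefficients of $x^{g+2}$
and $x^{g+1}$ in $\widehat\Omega$ are $\lambda U(z)$ and
$(2\lambda_{2g}+3q)U(z)-2U''(z)$. By Eqs.(\ref{om}) and (\ref{KdV}), the skew
polynomial $\Gamma$ has degree $\le g$ in each variable. Further, from $U'=-V$,
$V'=(W-rU)/2$ and $W'=rV$ we have
\begin{equation}
\widehat\Omega'=\lambda(x-z)^2\big(V(x)U(z)-U(x)V(z)\big)=-(x-z)^3P'(x,z)=\Omega' ,
\label{Oprime}
\end{equation}
so that $\Gamma'=0$. We apply $\partial_g$ to the two equations (\ref{two}) and
subtract. Since $\cL_{\Omega'}=-6P'(x,x)$, we obtain
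\begin{equation}
\cL_\Gamma\,\Omega'(x,z)=6P'(x,x)\,\Gamma(x,z).
\label{key}
\end{equation}

The right-hand side has degree $\le g$ in $z$. Hence $\cL_\Gamma$ annihilates
$\omega_{g+2}'(x)=\lambda U'(x)$ and $\omega'_{g+1}(x)$. It commutes with
$\partial_g$, so it annihilates $U''$ and $U'''$ as well. The derivative of
Eq.(\ref{KdV}) then shows that it annihilates $q'U$, and Eq.(\ref{Lenard}) shows that
it annihilates $xU'$.

Now fix a point $u$ with $q'\ne0$. There $U'$ has degree $g-1\ge1$, and $P'(x,x)$
has the non-zero leading coefficient $q'$. Suppose that $\cL_\Gamma$ is not the zero
operator at this point. Its polynomial kernel has dimension at most two, so it is
spanned by $U'$ and $xU'$. Thus $U'$ divides $U$ and $U''$, and a root $\alpha$ of
$U'$ is a common root of $U$, $V$ and $W$. It follows that
$\widehat\Omega(x,\alpha)=\Omega'(x,\alpha)=0$, and Eq.(\ref{key}) gives
$\Gamma(x,\alpha)=0$. Hence $H(x,\alpha)=0$ for all $x$. Since $H$ is symmetric and
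$H(x,x)=2f(x)$, the number $\alpha$ is a double root of $f$, which is excluded.

Therefore $\cL_\Gamma=0$, and Eq.(\ref{key}) gives $\Gamma=0$ wherever $q'\ne0$,
hence everywhere. This means $H=\tr L(x)L(z)$, and in particular $V^2+UW=f$. By
(F2), the value of $L$ at one point $u_0$ is the Lax matrix of $\tau$ at some point
$u_0+c$. Both solve the first order system (\ref{Lax}), so they agree nearby. By
Eq.(\ref{HLL}), $T(u)$ and $\tau(u+c)$ have the same $\wp_{jk}$. Then we have
\begin{equation}
T(u)=e^{\ell(u)}\,\tau(u+c),
\label{sol1}
\end{equation}
where $\ell$ is a polynomial of degree $\le1$.

\medskip\noindent{\bf Step 4: the other branch points.}
Let $\beta$ be a root of $f$. We show that if $P(\beta,\beta)$ is not constant, then
$q$ is not constant. We use the M\"obius covariance of the
equations~\cite{Baker1903,Athorne}. Put $x=\beta-1/\xi$, $z=\beta-1/\eta$ and
\[
\tilde f(\xi)=\xi^{2g+2}f(x),\qquad \widetilde\nabla(\xi)=\xi^{g-1}\nabla(x).
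\]
Then $\tilde f$ has degree $2g+1$ and simple roots, and $\widetilde\nabla$ defines new
linear coordinates. The symmetric polynomial
$(\xi\eta)^{g+1}F(x,z)-\widetilde F(\xi,\eta)$ vanishes at $\xi=\eta$, so it is
$(\xi-\eta)^2$ times a polynomial of degree $\le g-1$ in each variable. Multiplying
$T$ by the exponential of a suitable quadratic form, we therefore obtain
$\widetilde T$ with $\widetilde H=(\xi\eta)^{g+1}H$. It follows that
$\widetilde E=(\xi_1\xi_2\xi_3\xi_4)^{g-1}E$, so $\widetilde T$ satisfies
Eq.(\ref{sub}) for $\tilde f$. Up to additive constants,
\[
\widetilde\wp_{gg}=P(\beta,\beta),\qquad \widetilde\wp_{11}=q .
\]
By Steps 1--3, $\widetilde T$ has the form (\ref{sol1}) for the curve $\tilde f$. By
Result B for that curve, $\widetilde\wp_{11}$ is not constant, as claimed.

\medskip\noindent{\bf Step 5: the constant solutions.}
It remains to treat constant $q$. By Step 4, $P(\beta,\beta)$ is constant for all
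$2g+1$ roots $\beta$. The polynomial $P(x,x)$ has degree $\le2g-2$, so it is
independent of $u$. Then $P(x,x,x,z)=0$, and Eq.(\ref{wave}) becomes
$\cL_\Omega\Omega=0$. The operator $\cL_\Omega$ has the leading coefficient $-2f\ne0$
and annihilates every $\omega_a(x)$. Hence the non-zero skew matrix $(\Omega_{ab})$
has rank two, that is,
\begin{equation}
\Omega(x,z)=A(x)B(z)-B(x)A(z),\qquad
B\frac{\dd A}{\dd x}-A\frac{\dd B}{\dd x}=2f,
\label{Wr}
\end{equation}
with polynomials $A$, $B$ of degree $\le g+2$. The second relation is $H(x,x)=2f$.

The Wronskian of two independent polynomials is non-zero. So the Wronski map
${\rm Gr}(2,g+3)\to\mathbb{P}^{2g+2}$ is a linear projection of the Pl\"ucker
embedding without base points, between varieties of equal dimension. It is
therefore finite and surjective, and its degree is that of the Grassmannian, the
Catalan number $\frac1{g+2}\binom{2g+2}{g+1}$ (see \cite{Goldberg}). Thus
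Eq.(\ref{Wr}) allows only finitely many $\Omega$, and by continuity the $\wp_{jk}$ are
constants. Then we have
\begin{equation}
T(u)=\exp\Big(\ell(u)-\frac18\sum_{j,k}\wp_{jk}u_ju_k\Big).
\label{sol2}
\end{equation}
Conversely, each $\Omega$ in Eq.(\ref{Wr}) defines constants $\wp_{jk}$ by
Eq.(\ref{Hdef}), because $F-\Omega/(x-z)$ is symmetric and vanishes at $z=x$. The
corresponding $T$ satisfies $E=0$, since a skew $4\times4$ matrix of rank $\le2$ has
zero Pfaffian. The functions (\ref{sol1}) satisfy $E=0$ by Eq.(\ref{Baker}). We
conclude as follows.

\begin{result}{C}
Let $g\ge2$ and let $f$ have no multiple root. For a holomorphic function $T$ without
zeros on a ball, the following are equivalent.
\begin{itemize}
\item[\rm i)] $T$ satisfies the Hirota equations {\rm(\ref{Hir})}, of which at most
$3g^2-6g+5$ are independent.
\item[\rm ii)] $T$ satisfies all $\binom{g+3}{4}$ fourth order equations
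{\rm(\ref{Baker})}, including those which contain the $\Delta_I$.
\item[\rm iii)] $T$ is a translated sigma function {\rm(\ref{sol1})}, or a Gaussian
{\rm(\ref{sol2})} given by Eq.{\rm(\ref{Wr})}.
\end{itemize}
Up to the factor $e^{\ell}$, the number of these Gaussians is at least one and at most
$\frac1{g+2}\binom{2g+2}{g+1}$.
\end{result}

One further Hirota equation removes the Gaussians. By Eq.(\ref{add}),
$R(D)\tau\cdot\tau=0$ holds exactly when $R(\partial_v)\varphi_\epsilon|_{v=0}=0$ for
all $\epsilon$. If a Gaussian $T$ satisfied all these equations, then
$v\mapsto T(u+v)T(u-v)$ would lie in the finite dimensional span of the
$\varphi_\epsilon$. This is impossible, because every second order theta function has
zeros. So the equations satisfied by each Gaussian form a proper subspace of the
Hirota equations of $\tau$, and finitely many proper subspaces do not cover a complex
vector space. The factor $e^\ell$ does not affect any Hirota equation. Hence at most
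$3g^2-6g+6$ Hirota equations have the functions (\ref{sol1}) as their only solutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Discussions}

We have obtained the differential equations of hyperelliptic $\wp$ functions for all
genera and all even orders, Eqs.(\ref{A1}) and (\ref{A2}). The problem treated in
\cite{HST} is the case $g=4$, $n=4$, and Baker's formula is the case $n=4$.

From the Pfaffian form, we have found all Hirota equations of the sigma function.
Their number at each order is the same for all smooth curves of a given genus. The
admissible Hirota derivatives (\ref{adm}) solve the basis problem of \cite{EA} for
double poles on every hyperelliptic Jacobian.

At order four, the observation of \cite{HST} is correct as a statement about linear
combinations, since $\binom{g+1}{4}$ quadratic terms cannot be eliminated. As
differential equations, however, those which contain these terms follow from the
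bilinear ones. For genus four, at most 29 Hirota equations imply all 35 equations,
and for genus ten, at most 245 imply all 715. For genus two all five equations are
bilinear, and their integration goes back to Baker~\cite{Baker1907}.

We have not shown that $3g^2-6g+5$ is the smallest possible number, and the extra
equation which removes the Gaussians has not been given explicitly. The smoothness of
the curve is used in Results B and C, so that singular curves require a separate
study.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Hirota} R. Hirota, Phys. Rev. Lett. {\bf 27} (1971), 1192--1194.

\bibitem{DMN} B.A. Dubrovin, V.B. Matveev and S.P. Novikov,
Russian Math. Surveys {\bf 31}:1 (1976), 59--146.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa,
Publ. RIMS {\bf 18} (1982), 1077--1110.

\bibitem{Baker1903} H.F. Baker, ``On a system of differential equations leading to
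periodic functions'', Acta Math. {\bf 27} (1903), 135--156.

\bibitem{Baker1907} H.F. Baker, {\it An Introduction to the Theory of Multiply
Periodic Functions} (Cambridge University Press, 1907).

\bibitem{HST} M. Hayashi, K. Shigemoto and T. Tsukioka, ``Differential equations of
genus four hyperelliptic $\wp$ functions'', arXiv:2107.03384.

\bibitem{Shigemoto} K. Shigemoto, ``Differential equations of general genus
hyperelliptic $\wp$ functions'', arXiv:2302.04121.

\bibitem{BEL} V.M. Buchstaber, V.Z. Enolskii and D.V. Leykin, ``Kleinian functions,
hyperelliptic Jacobians and applications'', Rev. Math. Math. Phys. {\bf 10}:2 (1997).

\bibitem{AB} T. Ayano and V.M. Buchstaber, ``Hyperelliptic sigma functions and the
Kadomtsev--Petviashvili equation'', arXiv:2502.19972.

\bibitem{Bunkova} E.Yu. Bunkova, ``Korteweg--de Vries relations in the field of
hyperelliptic functions'', arXiv:2612.11174.

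\bibitem{BDY} M. Bertola, B. Dubrovin and D. Yang, ``Correlation functions of the KdV
hierarchy and applications to intersection numbers over
$\overline{\mathcal M}_{g,n}$'', arXiv:1504.06452.

\bibitem{Dubrovin} B. Dubrovin, ``Approximating tau-functions by theta-functions'',
arXiv:1807.03377.

\bibitem{BELadd} V.M. Buchstaber, V.Z. Enolskii and D.V. Leykin, ``A recursive family
of differential polynomials generated by the Sylvester identity and addition theorems
for hyperelliptic Kleinian functions'', Funct. Anal. Appl. {\bf 31} (1997), 240--251.

\bibitem{LT} J. Laga and J.A. Thorne, ``Kummers, spinors, and heights'',
arXiv:2507.06865.

\bibitem{EA} M. England and C. Athorne, ``Building Abelian functions with generalised
Baker--Hirota operators'', SIGMA {\bf 8} (2012), 037.

\bibitem{Mumford} D. Mumford, {\it Tata Lectures on Theta I, II}
(Birkh\"auser, 1983, 1984).

\bibitem{MR} G. Moore and N. Read, Nucl. Phys. B {\bf 360} (1991), 362--396.

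\bibitem{BH} B.A. Bernevig and F.D.M. Haldane, Phys. Rev. Lett. {\bf 100} (2008),
246802.

\bibitem{Athorne} C. Athorne, ``Identities for hyperelliptic $\wp$-functions of genus
one, two and three in covariant form'', J. Phys. A {\bf 41} (2008), 415202.

\bibitem{Goldberg} L.R. Goldberg, ``Catalan numbers and branched coverings by the
Riemann sphere'', Adv. Math. {\bf 85} (1991), 129--144.

\end{thebibliography}

\end{document}
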